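\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Jump Approximations of Stochastic Navier-Stokes Equations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Shang and Zhang that two-dimensional stochastic Navier-Stokes equations with small pure jump noise converge in law to the equation with Brownian noise. One energy inequality, used twice, reduces the theorem to the classical diffusion approximation in finite dimensions and gives the convergence in a stronger topology.
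\end{abstract}

\section{Introduction}

A viscous incompressible fluid under random forcing is commonly described by the stochastic Navier-Stokes equations (SNSEs). On a bounded domain $\mathcal{O}\subset\R^2$ with $\mathcal{C}^3$ boundary, and with unit viscosity, they read
\begin{align}\label{NS}
\left\{
\begin{aligned}
& du+\big[-\Delta u+(u\cdot\nabla)u+\nabla\mathfrak{P}\big]dt=F(u)\,dt+\sum_{i=1}^m\sigma^i(u)\,dW^i,\\
& \mathrm{div}\,u=0,\qquad u|_{\partial\mathcal{O}}=0,\qquad u(0)=h.
\end{aligned}
\right.
\end{align}
Here $u$ is the velocity, $\mathfrak{P}$ is the pressure, and $W^1,\dots,W^m$ are independent standard Brownian motions. We write $H$ and $V$ for the usual spaces of divergence-free fields with $L^2$ and $H^1_0$ regularity.

\vskip 0.3cm

The mathematical theory of SNSEs begins with Bensoussan and Temam \cite{BT}. Well-posedness with L\'evy noise can be found in \cite{BLZ}. Di Nunno and Zhang \cite{DZ} showed that a class of SPDEs with Brownian noise are limits in law of SPDEs with small jumps. Their class does not contain (\ref{NS}), for which the result is due to Shang and Zhang \cite[Theorem 3.8]{SZ}. Other fluid models were treated later in \cite{PZ,M}.

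The main obstacle in \cite{SZ} is tightness in $D([0,T],H)$, and the proof there has two stages. For $V$-valued data, stopped $H^1$ and $H^2$ estimates lead to Aldous' criterion, and the limit is identified through a martingale problem on $H$. General data are then projected onto finitely many modes. The nonlinear term is not projected, so the intermediate equations are still SPDEs. The proof in \cite{M} has the same two stages.

\vskip 0.3cm

Our purpose is to prove the theorem of Shang and Zhang, under its original hypotheses, without the first stage. We project the whole equation. The distance between a solution and its Galerkin approximation is controlled by a residual, and this residual may be evaluated along \emph{either} of the two processes. Hence, if one of them converges in law, the other has the same limit (Proposition \ref{comparison}). We use this once to pass from the Brownian equation to its Galerkin systems, and once to pass from the Galerkin systems with jumps to the full equation with jumps. The step in between concerns ordinary stochastic differential equations. Apart from the existence of solutions, the stochastic analysis that we quote consists of It\^o's formula and the textbook diffusion approximation theorem in $\R^n$. We need no higher regularity, no uniform moment bounds, and no tightness criterion or martingale problem in infinite dimensions. The convergence is obtained in $D([0,T],H)\cap L^2([0,T],V)$.

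Several ingredients are borrowed. Controlling an error by a Galerkin residual is the idea behind the deterministic a posteriori theory of Chernyshenko, Constantin, Robinson and Titi \cite{CCRT}; see also \cite{DR}. The convergence of Galerkin approximations for Brownian noise, which we recover on the way, is known from Breckner \cite{Br}. The exponential weight in the energy inequality goes back to Schmalfuss \cite{S} and is also used in \cite{DZ,SZ}, and our stopping argument is a standard one of Lenglart type \cite{L}. The computation (\ref{tail}) of the high modes of the noise comes from \cite{SZ}.

\vskip 0.3cm

Section 2 fixes the notation. Section 3 contains the hypotheses on the jumps, the comparison estimate and the proof of the theorem. Two examples are given in Section 4.

\section{Framework}

Let $(\Omega,\mathcal{F},\{\mathcal{F}_t\}_{t\geq0},\PP)$ satisfy the usual conditions. It carries an $m$-dimensional Brownian motion $W$ and mutually independent Poisson random measures $N^1,\dots,N^m$ on $[0,\infty)\times\R_0$, all relative to $\{\mathcal{F}_t\}$, where $\R_0=\R\setminus\{0\}$. The intensity of $N^i$ is $dt\,\nu^i(dz)$ with $\nu^i$ $\sigma$-finite, and $\widetilde N^i$ is the compensated measure. We fix $T>0$. Constants denoted by $C$ may change from line to line, but do not depend on the parameters $n$ and $\eps$ introduced below.

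\vskip 0.3cm

Let $V=\{x\in H^1_0(\mathcal{O})^2:\mathrm{div}\,x=0\}$ with $\|x\|_V=\|\nabla x\|_{L^2}$, and let $H$ be its closure in $L^2(\mathcal{O})^2$, with inner product $(\cdot,\cdot)$. Then $V\subset H\subset V^*$, with duality $\langle\cdot,\cdot\rangle$. The Stokes operator $A:V\to V^*$ satisfies $\langle Ax,x\rangle=\|x\|_V^2$, and its eigenvectors $e_1,e_2,\dots$ form an orthonormal basis of $H$. Put
\[
H_n=\mathrm{span}\{e_1,\dots,e_n\},\qquad P_nf=\sum_{k\leq n}\langle f,e_k\rangle e_k,\qquad Q_n=I-P_n .
\]
In each of $V$, $H$ and $V^*$, the maps $P_n$ and $Q_n$ are orthogonal projections, and $Q_n\to0$ strongly.

For $x\in V$, define $B(x)\in V^*$ by
\[
\langle B(x),\varphi\rangle=\int_{\mathcal{O}}(x\cdot\nabla)x\cdot\varphi=-\int_{\mathcal{O}}(x\otimes x):\nabla\varphi,\qquad\varphi\in V,
\]
so that $\langle B(x),x\rangle=0$. Write $\|\cdot\|_4$ for the norm of $L^4(\mathcal{O})^2$. The inequalities of H\"older and Ladyzhenskaya \cite[Chapter III]{T} give, for $x,y\in V$,
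\begin{gather}
\label{Blip}\|B(x)-B(y)\|_{V^*}\leq(\|x\|_4+\|y\|_4)\|x-y\|_4,\\
\label{Lady}\|x\|_4^4\leq2\|x\|_H^2\|x\|_V^2 .
\end{gather}

\vskip 0.3cm

Our path space is the separable metric space
\[
S=D([0,T],H)\cap L^2([0,T],V),
\]
whose metric $d_S$ is the sum of the Skorohod distance and the $L^2([0,T],V)$ distance. Convergence in law is denoted by $\Rightarrow$. Set $\|x\|_{4,T}=(\int_0^T\|x(s)\|_4^4ds)^{1/4}$. A convergent sequence in $S$ is bounded in $H$ uniformly in time, so (\ref{Lady}) shows that
\begin{align}\label{embed}
x_n\to x\ \text{ in }S\quad\Longrightarrow\quad\|x_n-x\|_{4,T}\to0 .
\end{align}

We use It\^o's formula in the following form \cite{GK2}. Suppose that $X$ is adapted with paths in $S$, and that $X(t)=X(0)+\int_0^tf\,ds+M(t)$. Here $f$ is progressively measurable with paths in $L^2([0,T],V^*)$, and $M$ is a locally square integrable $H$-valued martingale starting at $0$. Then
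\begin{align}\label{Ito}
\|X(t)\|_H^2=\|X(0)\|_H^2+2\int_0^t\langle f,X\rangle ds+2\int_0^t(X(s-),dM(s))+[M](t).
\end{align}

\vskip 0.3cm

Fix $h\in H$ and put $G=F-B$. The abstract form of (\ref{NS}) is
\begin{align}\label{Brown}
u(t)=h+\int_0^t\big[-Au+G(u)\big]ds+\sum_{i=1}^m\int_0^t\sigma^i(u(s))\,dW^i(s).
\end{align}

\noindent{\bf (H.1)} The maps $F,\sigma^1,\dots,\sigma^m:H\to H$ are globally Lipschitz.

\begin{definition}\label{solution}
A solution is an adapted c\`adl\`ag $H$-valued process $u$ such that $\EE\int_0^t\|u\|_V^2ds<\infty$ for all $t$ and the equation holds in $V^*$ for all $t$, almost surely.
\end{definition}

Under (H.1), equation (\ref{Brown}) has a unique solution $u$, and $u$ is continuous in $H$; see \cite{BLZ}.

\section{Approximation by SNSEs with pure jump noise}

Given measurable maps $\sigma^{i,\eps}:H\times\R_0\to H$, $0<\eps\leq\eps_0$, the approximating equations are
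\begin{align}\label{jump}
u^\eps(t)=h+\int_0^t\big[-Au^\eps+G(u^\eps)\big]ds+\sum_{i=1}^m\int_0^t\int_{\R_0}\sigma^{i,\eps}(u^\eps(s-),z)\widetilde N^i(dzds).
\end{align}
The following hypotheses are those of \cite{SZ}, with the conditions on $F$ left to (H.1). They are imposed for each $i\in\{1,\dots,m\}$.

\vskip 0.2cm

\noindent{\bf (H.2)} For all $x,y\in H$ and $0<\eps\leq\eps_0$,
\begin{gather*}
\int_{\R_0}\|\sigma^{i,\eps}(x,z)\|_H^p\,\nu^i(dz)\leq C(1+\|x\|_H^p),\qquad p=2,4,\\
\int_{\R_0}\|\sigma^{i,\eps}(x,z)-\sigma^{i,\eps}(y,z)\|_H^2\,\nu^i(dz)\leq C\|x-y\|_H^2 .
\end{gather*}

\noindent{\bf (H.3)} (i) For every $r>0$, $\ \sup_{\|x\|_H\leq r}\sup_{z\in\R_0}\|\sigma^{i,\eps}(x,z)\|_H\to0$ as $\eps\to0$.

(ii) For all $x\in H$ and $k,j\in\mathbb{N}$,
\[
\lim_{\eps\to0}\int_{\R_0}(\sigma^{i,\eps}(x,z),e_k)(\sigma^{i,\eps}(x,z),e_j)\,\nu^i(dz)=(\sigma^i(x),e_k)(\sigma^i(x),e_j).
\]

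\noindent{\bf (H.4)} For all $x\in H$, $\ \lim_{\eps\to0}\int_{\R_0}\|\sigma^{i,\eps}(x,z)\|_H^2\,\nu^i(dz)=\|\sigma^i(x)\|_H^2$.

\vskip 0.3cm

We assume (H.1)--(H.4) throughout this section. By \cite{BLZ}, equation (\ref{jump}) has a unique solution in the sense of Definition \ref{solution}.

It is convenient to regard (\ref{Brown}) as the case $\eps=0$ of (\ref{jump}), and to write $u^0=u$. Define
\begin{align*}
\Sigma^0(x)&=(\sigma^i(x))_{i\leq m}\in\mathcal{H}_0:=H^m,\\
\Sigma^\eps(x)&=(\sigma^{i,\eps}(x,\cdot))_{i\leq m}\in\mathcal{H}_\eps:=\textstyle\bigoplus_{i\leq m}L^2(\nu^i;H),\qquad\eps>0,
\end{align*}
and collect the coefficients in the single map
\[
\Lambda^\eps(x)=(G(x),\Sigma^\eps(x))\in V^*\times\mathcal{H}_\eps,\qquad x\in V .
\]
The Hilbert norms of $\mathcal{H}_\eps$ and $V^*\times\mathcal{H}_\eps$ are both denoted by $|\cdot|$. Acting componentwise and pointwise in $z$, $P_n$ and $Q_n$ are orthogonal projections of these spaces. For a predictable $\mathcal{H}_\eps$-valued process $\Phi$ with locally square integrable paths, $M=\int\Phi\,dZ^\eps$ stands for $\sum_i\int\Phi^idW^i$ if $\eps=0$, and for $\sum_i\iint\Phi^i\,\widetilde N^i(dzds)$ if $\eps>0$. In both cases $[M]-\int|\Phi|^2ds$ is a local martingale.

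For $\eps\in[0,\eps_0]$, the Galerkin approximation $v=v^{n,\eps}$ is the $H_n$-valued solution of
\begin{align}\label{Galerkin}
v(t)=P_nh+\int_0^t\big[-Av+P_nG(v)\big]ds+\int_0^tP_n\Sigma^\eps(v(s-))\,dZ^\eps(s).
\end{align}
The coefficients are locally Lipschitz on $H_n$. Since $\langle B(x),x\rangle=0$, they also satisfy $2(-Ax+P_nG(x),x)+|P_n\Sigma^\eps(x)|^2\leq C(1+\|x\|_H^2)$. A finite-dimensional equation with these two properties has a pathwise unique global solution for every initial value \cite{GK1}.

\subsection{Preliminary estimates}

We have $\|x\|_{V^*}\leq C\|x\|_H$ and $\|x\|_H\leq C\|x\|_4$. Thus (H.1), (H.2) and (\ref{Blip}) give, for $x,y\in V$ and $\eps\in[0,\eps_0]$,
\begin{align}\label{Lip}
|\Lambda^\eps(x)-\Lambda^\eps(y)|\leq C(1+\|x\|_4+\|y\|_4)\|x-y\|_4,\qquad|\Lambda^\eps(x)|\leq C(1+\|x\|_4^2).
\end{align}
Let $a^\eps_{kj}(x)$ be the sum over $i$ of the integrals in (H.3)(ii), and let $a^0_{kj}(x)$ be the sum of their limits. By (H.3)(ii) and (H.4), as $\eps\to0$,
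\begin{align}\label{cov}
a^\eps_{kj}(x)\to a^0_{kj}(x),\qquad|\Sigma^\eps(x)|\to|\Sigma^0(x)|,\qquad x\in H .
\end{align}

In this subsection $(\eps_n)$ is any sequence in $[0,\eps_0]$ that tends to $0$. The constant sequence $\eps_n=0$ is allowed. The residual of a path $x\in S$ is
\[
R_n(x)=\int_0^T|Q_n\Lambda^{\eps_n}(x(s))|^2ds .
\]

\begin{lemma}\label{residual}
Each $R_n$ is continuous on $S$, and $R_n(x_n)\to0$ whenever $x_n\to x$ in $S$.
\end{lemma}

\noindent{\bf Proof}. By (\ref{Lip}) and H\"older's inequality,
\[
|R_n(x)^{1/2}-R_n(y)^{1/2}|\leq C(1+\|x\|_{4,T}+\|y\|_{4,T})\|x-y\|_{4,T}.
\]
In view of (\ref{embed}), it remains to show that $R_n(x)\to0$ for a fixed $x\in S$. By (\ref{Lip}) and dominated convergence, it is enough that $|Q_n\Lambda^{\eps_n}(\xi)|\to0$ for each $\xi\in V$. Clearly $\|Q_nG(\xi)\|_{V^*}\to0$. For fixed $l$ and $n\geq l$, (\ref{cov}) gives
\begin{align}\label{tail}
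|Q_n\Sigma^{\eps_n}(\xi)|^2\leq|Q_l\Sigma^{\eps_n}(\xi)|^2=|\Sigma^{\eps_n}(\xi)|^2-\sum_{k\leq l}a^{\eps_n}_{kk}(\xi)\xrightarrow{n\to\infty}|Q_l\Sigma^0(\xi)|^2 ,
\end{align}
and the limit tends to $0$ as $l\to\infty$. $\blacksquare$

\begin{proposition}\label{comparison}
Put $u_n=u^{\eps_n}$ and $v_n=v^{n,\eps_n}$. If one of the sequences $(u_n)$, $(v_n)$ converges in law in $S$, then $d_S(u_n,v_n)\to0$ in probability. In particular, the other sequence converges in law to the same limit.
\end{proposition}

\noindent{\bf Proof}. Let $(y_n)$ be the sequence that is assumed to converge. We fix $n$ and write $u,v,y,\Sigma,\Lambda$ for $u_n,v_n,y_n,\Sigma^{\eps_n},\Lambda^{\eps_n}$. Put
\[
w=u-v,\qquad Y(t)=\|w(t)\|_H^2+\frac12\int_0^t\|w\|_V^2ds .
\]

Step 1. The energy inequality. Subtract (\ref{Galerkin}) from the equation for $u$. The drift of $w$ lies in $L^2([0,T],V^*)$ by (\ref{Lady}) and (\ref{Lip}), so (\ref{Ito}) gives
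\[
Y(t)=\|Q_nh\|_H^2+\int_0^t\beta\,ds+L(t),
\]
where $L$ is a local martingale starting at $0$ and
\begin{align}\label{beta}
\beta&=-\tfrac32\|w\|_V^2+2\langle G(u)-P_nG(v),w\rangle+|\Sigma(u)-P_n\Sigma(v)|^2\nonumber\\
&\leq-\tfrac12\|w\|_V^2+|\Lambda(u)-P_n\Lambda(v)|^2 .
\end{align}
The last difference can be split in two ways:
\[
\Lambda(u)-P_n\Lambda(v)=P_n\big[\Lambda(u)-\Lambda(v)\big]+Q_n\Lambda(u)=\big[\Lambda(u)-\Lambda(v)\big]+Q_n\Lambda(v).
\]
Hence, whether $y=u$ or $y=v$,
\begin{align}\label{split}
|\Lambda(u)-P_n\Lambda(v)|^2\leq2|\Lambda(u)-\Lambda(v)|^2+2|Q_n\Lambda(y)|^2 .
\end{align}
In both cases we also have $\|u\|_4+\|v\|_4\leq2\|y\|_4+\|w\|_4$. Therefore (\ref{Lip}), (\ref{Lady}) and Young's inequality yield
\begin{align}\label{Young}
2|\Lambda(u)-\Lambda(v)|^2&\leq C(1+\|y\|_4^2)\|w\|_4^2+C\|w\|_4^4\nonumber\\
&\leq\big(\tfrac14+C_0\|w\|_H^2\big)\|w\|_V^2+C_0(1+\|y\|_4^4)\|w\|_H^2 ,
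\end{align}
with $C_0>0$ independent of $n$. Fix $0<\delta\leq1/(4C_0)$, and put $p=C_0(1+\|y\|_4^4)$ and $q=2|Q_n\Lambda(y)|^2$. By (\ref{beta})--(\ref{Young}),
\begin{align}\label{key}
\beta(s)\leq p(s)Y(s)+q(s)\quad\text{for almost every $s$ at which }Y(s)\leq\delta .
\end{align}

Step 2. Stopping. For $K,\eta>0$, let $\phi(t)=\exp(-\int_0^tp\,ds)$ and
\[
\tau=T\wedge\inf\Big\{t\in[0,T]:\ Y(t)>\delta\ \text{ or }\int_0^tp\,ds>K\ \text{ or }\int_0^tq\,ds>\eta\Big\}.
\]
Since $d(\phi Y)=\phi(\beta-pY)dt+\phi\,dL$ and $Y\leq\delta$ on $[0,\tau)$, (\ref{key}) gives
\[
0\leq(\phi Y)(t\wedge\tau)\leq\|Q_nh\|_H^2+\eta+\int_0^{t\wedge\tau}\phi\,dL .
\]
The right side is a nonnegative local martingale, hence a supermartingale. As $\phi(\tau)\geq e^{-K}$, we obtain $\EE Y(\tau)\leq e^K(\|Q_nh\|_H^2+\eta)$. If $\sup_{t\leq T}Y(t)>\delta$, $\int_0^Tp\,ds\leq K$ and $\int_0^Tq\,ds\leq\eta$, then $Y(\tau)\geq\delta$ by right continuity. Markov's inequality therefore gives
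\begin{align}\label{prob}
\PP\Big(\sup_{t\leq T}Y(t)>\delta\Big)\leq{}&\frac{e^K}{\delta}\big(\|Q_nh\|_H^2+\eta\big)+\PP\big(C_0(T+\|y_n\|_{4,T}^4)>K\big)\nonumber\\
&+\PP\big(2R_n(y_n)>\eta\big).
\end{align}

Step 3. The limit. By (\ref{embed}), $\|y_n\|_{4,T}$ converges in law, so it is bounded in probability. The extended continuous mapping theorem \cite[Theorem 4.27]{K} states that $y_n\Rightarrow y_\infty$ implies $f_n(y_n)\Rightarrow f(y_\infty)$ for Borel maps such that $f_n(x_n)\to f(x)$ whenever $x_n\to x$. With Lemma \ref{residual}, it shows that $R_n(y_n)\to0$ in probability. In (\ref{prob}), let $n\to\infty$, then $\eta\to0$, and then $K\to\infty$. As $\delta$ can be arbitrarily small, $\sup_{t\leq T}Y(t)\to0$ in probability. The Skorohod distance is at most the uniform distance, so $d_S(u_n,v_n)\to0$ in probability. $\blacksquare$

\subsection{The weak convergence}

For a fixed number of modes we use the classical diffusion approximation theorem. The following statement is a special case of \cite[Chapter 7, Theorem 4.1]{EK}.

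\begin{theorem}\label{classical}
Let $b:\R^n\to\R^n$ be continuous, and let $a^\eps$, $\eps\geq0$, be continuous maps from $\R^n$ to the symmetric nonnegative definite matrices. Assume that the martingale problem for $\frac12\sum a^0_{kj}\partial_k\partial_j+\sum b_k\partial_k$ on $C_c^\infty(\R^n)$ is well posed. For $\eps>0$, let $X^\eps$ be a c\`adl\`ag process such that $M^\eps=X^\eps-x_0-\int_0^\cdot b(X^\eps)ds$ is a locally square integrable martingale starting at $0$, with predictable brackets $\langle M^\eps_k,M^\eps_j\rangle=\int_0^\cdot a^\eps_{kj}(X^\eps)ds$. Suppose that, as $\eps\to0$,

(a) $a^\eps\to a^0$ uniformly on bounded sets;

(b) for each $r>0$ there are constants $c_\eps(r)\to0$ such that, almost surely, $|X^\eps(t)-X^\eps(t-)|\leq c_\eps(r)$ whenever $|X^\eps(t-)|\leq r$.

\noindent Then $X^\eps$ converges in law in $D([0,\infty),\R^n)$ to the solution of the martingale problem started at $x_0$.
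\end{theorem}

\begin{lemma}\label{finite}
For each fixed $n$, $v^{n,\eps}\Rightarrow v^{n,0}$ in $S$ as $\eps\to0$.
\end{lemma}

\noindent{\bf Proof}. Identify $H_n$ with $\R^n$, and take $b=-A+P_nG$ and $a^\eps=(a^\eps_{kj})_{k,j\leq n}$. The martingale problem is well posed, because (\ref{Galerkin}) with $\eps=0$ has a pathwise unique global solution for every initial value. By the Cauchy-Schwarz inequality, (H.1) and (H.2),
\[
|a^\eps_{kj}(x)-a^\eps_{kj}(y)|\leq C(1+\|x\|_H+\|y\|_H)\|x-y\|_H .
\]
So the pointwise convergence in (\ref{cov}) is uniform on bounded subsets of $H_n$, which is (a). A jump of $v^{n,\eps}$ at time $t$ equals $P_n\sigma^{i,\eps}(v^{n,\eps}(t-),z)$ for an atom $(t,z)$ of one of the $N^i$, so (b) follows from (H.3)(i).

Thus Theorem \ref{classical} applies. The limit has continuous paths, so the convergence also holds in $D([0,T],H_n)$. This space embeds continuously into $S$: Skorohod convergence implies bounded convergence almost everywhere, and the norms of $H$ and $V$ are equivalent on $H_n$. $\blacksquare$

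\vskip 0.3cm

We can now prove the main result. Its last assertion is \cite[Theorem 3.8]{SZ}.

\begin{theorem}\label{main}
Let $h\in H$ and let (H.1)--(H.4) hold. For every $T>0$, $u^\eps\Rightarrow u$ in $D([0,T],H)\cap L^2([0,T],V)$ as $\eps\to0$. In particular, the law of $u^\eps$ converges weakly to the law of $u$ on $D([0,T],H)$ with the Skorohod topology.
\end{theorem}

\noindent{\bf Proof}. First apply Proposition \ref{comparison} with $\eps_n=0$. The sequence $u_n=u$ is constant, so $v^{n,0}\Rightarrow u$ in $S$.

Now take any sequence in $(0,\eps_0]$ that tends to $0$. As $S$ is separable, the Prokhorov distance metrizes convergence in law on $S$. By Lemma \ref{finite}, we can choose a subsequence $(\eps_n)$ such that the laws of $v^{n,\eps_n}$ and $v^{n,0}$ are at distance at most $1/n$. Then $v^{n,\eps_n}\Rightarrow u$, and a second application of Proposition \ref{comparison} gives $u^{\eps_n}\Rightarrow u$ in $S$. Every sequence has such a subsequence, so $u^\eps\Rightarrow u$ in $S$. The last assertion follows because $S$ embeds continuously into $D([0,T],H)$. $\blacksquare$

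\begin{remark}
The fourth moment bound in (H.2) and the identity $\langle B(x),x\rangle=0$ were used only to quote the existence of global solutions. Condition (H.3)(i) enters only through Lemma \ref{finite}, and (H.4) only through Lemma \ref{residual}.
\end{remark}

\section{Examples}

Let $m=1$ and $\nu(dz)=|z|^{-1-\alpha}dz$ with $0<\alpha<2$. For $0<\eps\leq1$, put
\[
g_\eps(z)=\Big(\frac{2-\alpha}{2\eps^{2-\alpha}}\Big)^{1/2}z\,\mathbf{1}_{\{|z|\leq\eps\}},\qquad\text{so that}\quad\int_{\R_0}g_\eps^2\,d\nu=1,\quad|g_\eps|\leq\eps^{\alpha/2}.
\]
The first example is the small jump approximation considered in \cite{DZ,SZ}.

\begin{example}\rm
Let $F$ and $\sigma$ satisfy (H.1), and take $\sigma^\eps(x,z)=g_\eps(z)\sigma(x)$. The two properties of $g_\eps$ give (H.2)--(H.4). Besides the convergence in $D([0,T],H)$, Theorem \ref{main} shows that the dissipated energy converges in law:
\[
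\int_0^T\|u^\eps\|_V^2\,ds\ \Rightarrow\ \int_0^T\|u\|_V^2\,ds .
\]
\end{example}

The second example shows that convergence of all the Galerkin systems does not by itself give convergence in $S$.

\begin{example}\rm
Take $h=0$, $F=\sigma=0$ and $\sigma^\eps(x,z)=g_\eps(z)e_{\lceil1/\eps\rceil}$. Then (H.1)--(H.3) hold and (H.4) fails. We have $u=0$, and $v^{n,\eps}=0$ as soon as $\eps<1/n$. Let $M^\eps$ be the noise term in (\ref{jump}). By (\ref{Ito}),
\[
\|u^\eps(T)\|_H^2+2\int_0^T\|u^\eps\|_V^2\,ds-2\int_0^T(u^\eps(s-),dM^\eps(s))=[M^\eps](T).
\]
The right side has mean $T$ and variance $T\int g_\eps^4\,d\nu\leq T\eps^\alpha$, so it tends to $T$ in probability. The stochastic integral has predictable bracket at most $\int_0^T\|u^\eps\|_H^2ds$. If $u^\eps\Rightarrow0$ in $S$, the left side would therefore tend to $0$ in probability, which is impossible. So (H.4) cannot be omitted from the first assertion of Theorem \ref{main}.
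\end{example}

\end{document}
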